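\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\sprod}[2]{\langle {#1}, {#2} \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main_theorem}{Theorem}
\renewcommand{\thefootnote}{\arabic{footnote}}
\expandafter\def\csname themain_theorem\endcsname{\Alph{main_theorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[P\'olya's formula for subordinate random walks]
{A short proof of P\'olya's asymptotic formula for subordinate random walks}
\author{Claude}
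\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bendikov, Cygan and Trojan found a P\'olya-type asymptotic formula for the transition function of a subordinate
random walk on $\ZZ^d$. We derive it from Fourier inversion by one Cauchy estimate and dominated convergence.
The proof needs no local limit theorem, no Gaussian bound and no Tauberian argument. It also shows that the
averaging over a period in the original statement is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}
Let $B^\alpha$, $0<\alpha<2$, be the L\'evy process in $\RR^d$ with characteristic exponent $\norm{\xi}_2^\alpha$.
By the work of P\'olya \cite{polya} and of Blumenthal and Getoor \cite{blumen}, its density at time $t$ is
asymptotic to $c_{d,\alpha}\,t\norm{x}_2^{-d-\alpha}$ when $t\norm{x}_2^{-\alpha}\to0$, where
\[
	c_{d,\alpha}=\alpha2^{\alpha-1}\pi^{-d/2}\,\frac{\Gamma((d+\alpha)/2)}{\Gamma(1-\alpha/2)}.
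\]
Bendikov, Cygan and Trojan \cite{bct} obtained a lattice analogue for the subordinate random walks of
Bendikov and Saloff-Coste \cite{bs}. Our purpose is to give a short, self-contained proof of their theorem.
We also prove the two companion theorems from the introduction of \cite{bct}.

We first state the results in the model case. Let $P$ be the transition operator of the simple random walk $S$
on $\ZZ^d$, and let $S^\alpha$ be the walk with transition operator $I-(I-P)^{\alpha/2}$. It can be realised as
$S^\alpha_n=S_{\tau_n}$ with an independent increasing walk $\tau$. Put $p_\alpha(x,n)=\PP(S^\alpha_n=x)$.

\begin{main_theorem}\label{thm:A}
	The processes $(n^{-1/\alpha}S^\alpha_{[nt]}:t\ge0)$ converge in law in the Skorohod space to
	$(2d)^{-1/2}B^\alpha$.
\end{main_theorem}

\begin{main_theorem}\label{thm:B}
	Let $n\ge1$ and $x\in\ZZ^d\setminus\{0\}$.
	\begin{enumerate}
	\item If $n\norm{x}_2^{-\alpha}\to0$, then\footnote{The notation $f\sim g$ means that $f/g\to1$.}
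	\[
		p_\alpha(x,n)\sim(2d)^{-\alpha/2}c_{d,\alpha}\,n\norm{x}_2^{-d-\alpha}.
	\]
	\item If $n\norm{x}_2^{-\alpha}\to\infty$, then
	\[
		p_\alpha(x,n)\sim p_\alpha(0,n)\sim
		\Big(\frac{d}{2\pi}\Big)^{d/2}\frac{\Gamma(1+d/\alpha)}{\Gamma(1+d/2)}\,n^{-d/\alpha}.
	\]
	\end{enumerate}
\end{main_theorem}

\begin{main_theorem}\label{thm:C}
	If $nt^{-\alpha/2}\to0$, then $\PP(\tau_n>t)\sim nt^{-\alpha/2}/\Gamma(1-\alpha/2)$.
\end{main_theorem}

All three are proved in the full generality of \cite{bct}. Thus $S$ may be any centred irreducible walk of finite
range, and $\lambda^{\alpha/2}$ may be replaced by any normalised Bernstein function $\psi$ which varies regularly
at zero with index $\alpha/2$. The main result is Theorem \ref{thm:main}, the general form of
Theorem \ref{thm:B}(1). It is stronger than \cite[Theorem 5.3]{bct}, which describes the transition function only
after averaging over a period of $S$. Two misprinted constants of \cite{bct} are corrected in Remark \ref{rem:const}.

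The proof in \cite{bct} passes through the subordinator. It first establishes Theorem \ref{thm:C} by a Tauberian
argument with tempered distributions. It then splits the sum over the values of $\tau_n$ at a logarithmically
corrected scale, and applies Gaussian bounds to one part and a refined local limit theorem to the other.
We use none of these steps. Cauchy's inequality bounds the derivatives of the $n$th power of the characteristic
function, linearly in $n$. A difference of order $d+3$, with step equal to half a wavelength, leaves the Fourier
inversion integral unchanged and gives its integrand an integrable majorant. One can then pass to the limit under
the integral sign. The whole argument consists of Lemma \ref{lem:symbol} and Section \ref{sec:main}, together with
the elementary facts in Sections \ref{sec:walks} and \ref{sec:sub}.

The half-wavelength shift is the classical way of bounding Fourier coefficients by a modulus of continuity
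\cite[Chapter I]{katz}, and deducing the decay of a kernel from derivative bounds on its symbol is standard
\cite[Chapter VI]{stein}. The closest precedent for our use of the shift is the paper of Melbourne and Terhesiu
\cite{mt}, where a single shift yields upper bounds for stable local large deviations. Here it is iterated, and it
yields the exact asymptotics. Fourier methods were also used by Agbor, Molchanov and Vainberg \cite{amv} to obtain
global asymptotics for symmetric continuous time walks with power-like jump laws. Among later works, \cite{cgt}
carries the Tauberian method of \cite{bct} over to unimodal L\'evy processes, \cite{cs,gt} give two-sided estimates
for subordinate walks, and \cite{berger} gives upper bounds for general asymptotically stable walks. We know of no
earlier proof of \cite[Theorem 5.3]{bct} other than the original one.

No novelty is claimed for the methods behind the companion results. For Theorem \ref{thm:A} we follow the approach
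of Mimica \cite{mim}, and for Theorem \ref{thm:B}(2) we condense the argument of \cite{bct}. Theorem \ref{thm:C} is
a large deviation result of classical type (see \cite{doney}, and \cite{cp} for a recent Tauberian treatment). We
obtain it with the weight $1-e^{-u}$, familiar from proofs of the L\'evy--Khintchine formula for subordinators.

\section{Preliminaries}
Throughout, $\beta=\alpha/2\in(0,1)$. The letters $c$ and $C$ denote positive constants which may depend on the walk
$S$ and on $\psi$, but never on $n$ or $x$.

\subsection{Finite range random walks}\label{sec:walks}
Let $S$ be a random walk on $\ZZ^d$ started at $0$, whose step distribution $p$ has finite support and mean zero.
We assume that $S$ is irreducible: every point of $\ZZ^d$ is charged by some convolution power $p^{(k)}$, $k\ge1$.
Neither symmetry nor aperiodicity is required. The covariance matrix $Q$ of $p$ is positive definite, and we use
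the dual norms
\[
	\abs{\theta}^2=\sprod{Q\theta}{\theta},\qquad \norm{x}^2=\sprod{Q^{-1}x}{x}.
\]
For the simple random walk $Q=d^{-1}I$. Set $\mathscr D=[-\pi,\pi)^d$ and $K=[-4,4]^d$. The cube $K$ is a
neighbourhood of the closure of $\mathscr D$ and meets $2\pi\ZZ^d$ only at $0$.

The characteristic function $\Phi(\theta)=\sum_yp(y)e^{i\sprod{y}{\theta}}$ is entire, and
\begin{equation}\label{eq:taylor}
	1-\Phi(\theta)\sim\tfrac12\abs{\theta}^2\qquad\text{as }\theta\to0\text{ in }\RR^d.
\end{equation}
If $\theta$ is real and $\Re\Phi(\theta)=1$, then $e^{i\sprod{y}{\theta}}=1$ on the support of $p$, hence on $\ZZ^d$,
and so $\theta\in2\pi\ZZ^d$. By \eqref{eq:taylor} and compactness there is therefore $c_0\in(0,1)$ with
\begin{equation}\label{eq:re}
	\Re(1-\Phi(\theta))\ge2c_0\abs{\theta}^2,\qquad\theta\in K.
\end{equation}

\subsection{Discrete time subordination}\label{sec:sub}
Fix a Bernstein function
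\[
	\psi(w)=bw+\int_{(0,\infty)}(1-e^{-ws})\,\nu({\rm d}s),\qquad\psi(1)=1,
\]
where $b\ge0$ and $\nu$ is a positive measure which integrates $\min\{1,s\}$. It is continuous for $\Re w\ge0$ and
holomorphic for $\Re w>0$. We assume regular variation at zero:
\begin{equation}\label{eq:rv}
	\lim_{u\to0^+}\frac{\psi(\lambda u)}{\psi(u)}=\lambda^\beta,\qquad\lambda\ge0.
\end{equation}
The convergence is locally uniform in $\lambda\in[0,\infty)$, because the ratios are monotone in $\lambda$ and the
limit is continuous. The limit has the usual representation
\begin{equation}\label{eq:levy}
	\lambda^\beta=\int_0^\infty(1-e^{-\lambda u})\,\Pi({\rm d}u),\qquad
	\Pi({\rm d}u)=\frac{\beta}{\Gamma(1-\beta)}\,u^{-1-\beta}\ud u.
\end{equation}

Since $\psi$ is increasing and concave on $[0,\infty)$ and vanishes at $0$,
\begin{equation}\label{eq:concave}
	\psi(\lambda u)\le\max\{1,\lambda\}\,\psi(u),\qquad\lambda,u>0.
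\end{equation}
For $\Re w\ge u>0$, differentiation under the integral and concavity give
$\abs{\psi'(w)}\le\psi'(u)\le\psi(u)/u$. Hence we have the following variant of \cite[Lemma 3.3]{bct}:
\begin{equation}\label{eq:lip}
	\abs{\psi(w_1)-\psi(w_2)}\le\frac{\psi(u)}{u}\,\abs{w_1-w_2},\qquad\Re w_1,\Re w_2\ge u>0.
\end{equation}

For $k\ge1$ let $q_k=b\mathbf 1_{\{k=1\}}+\frac1{k!}\int s^ke^{-s}\,\nu({\rm d}s)$. All these numbers are positive,
since $\beta<1$ forces $\nu\ne0$. Summing the exponential series, we get
\begin{equation}\label{eq:gen}
	\sum_{k\ge1}q_kz^k=\psi(1)-\psi(1-z)=1-\psi(1-z),\qquad\abs z\le1.
\end{equation}
Let $\tau$ be a random walk independent of $S$, with $\tau_0=0$ and step distribution $(q_k)$. The
\emph{subordinate random walk} is $S^\psi_n=S_{\tau_n}$, and $p_\psi(x,n)=\PP(S^\psi_n=x)$. By \eqref{eq:gen},
its steps have characteristic function
\begin{equation}\label{eq:char}
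	\Phi_\psi=1-\psi(1-\Phi).
\end{equation}
To pass from one step to $n$ steps we use, for $z,z'$ in the closed unit disc,
\begin{equation}\label{eq:power}
	\abs{z^n-(z')^n}\le n\abs{z-z'},\qquad\abs{1-z^n-n(1-z)}\le n^2\abs{1-z}^2.
\end{equation}
The second inequality follows from the first, as $1-z^n-n(1-z)=(1-z)\sum_{k=0}^{n-1}(z^k-1)$.

\subsection{Tails of the subordinator}
The general form of Theorem \ref{thm:C} reads as follows. Nothing below depends on it.

\begin{theorem}\label{thm:tail}
	If $n\psi(t^{-1})\to0$, then $\PP(\tau_n>t)\sim n\psi(t^{-1})/\Gamma(1-\beta)$.
\end{theorem}
\begin{proof}
	Consider a sequence of pairs $(n,t)$ along which $\epsilon=n\psi(t^{-1})\to0$. Then $t\to\infty$.
	By \eqref{eq:gen}, \eqref{eq:power} and \eqref{eq:rv}, for every $\lambda\ge0$,
	\[
		\epsilon^{-1}\EE\big(1-e^{-\lambda\tau_n/t}\big)
		=\epsilon^{-1}\Big(1-\big(1-\psi(1-e^{-\lambda/t})\big)^n\Big)\longrightarrow\lambda^\beta.
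	\]
	So the Laplace transforms of the finite measures $\epsilon^{-1}(1-e^{-u})\PP(\tau_n/t\in{\rm d}u)$ converge at
	every $\lambda\ge0$ to $(\lambda+1)^\beta-\lambda^\beta$. By \eqref{eq:levy}, this is the transform of the
	probability measure $(1-e^{-u})\Pi({\rm d}u)$. The continuity theorem for Laplace transforms
	\cite[Section XIII.1]{feller} gives weak convergence of the measures. Integrating the bounded function
	$\mathbf 1_{\{u>1\}}/(1-e^{-u})$, which is discontinuous only at $1$, we obtain
	$\epsilon^{-1}\PP(\tau_n>t)\to\Pi((1,\infty))=1/\Gamma(1-\beta)$.
\end{proof}

\section{The domain of attraction}
Let $X$ be the symmetric $\alpha$-stable process in $\RR^d$ with characteristic exponent
\[
	\Psi(\xi)=\big(\abs{\xi}^2/2\big)^\beta.
\]

\begin{lemma}\label{lem:symbol}
	Locally uniformly in $\xi\in\RR^d$,
	\begin{equation}\label{eq:limit}
		\lim_{a\to0^+}\frac{1-\Phi_\psi(a\xi)}{\psi(a^2)}=\Psi(\xi).
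	\end{equation}
	Moreover, there is $c_1\in(0,1)$ such that
	\begin{equation}\label{eq:gap}
		\abs{\Phi_\psi(\theta)}\le1-c_1\psi\big(\abs\theta^2\big),\qquad\theta\in K.
	\end{equation}
\end{lemma}
\begin{proof}
	By \eqref{eq:char}, \eqref{eq:taylor} and \eqref{eq:lip} with $u=\abs\theta^2/4$,
	\[
		\Phi_\psi(\theta)=1-(1+o(1))\,\psi\big(\abs\theta^2/2\big)\qquad\text{as }\theta\to0.
	\]
	Together with \eqref{eq:rv}, this gives \eqref{eq:limit}, and also \eqref{eq:gap} near the origin. Since $S$ is
	irreducible and every $q_k$ is positive, the law of $S^\psi_1$ charges every point of $\ZZ^d$. Thus
	$\abs{\Phi_\psi}<1$ on $K\setminus\{0\}$, and compactness yields \eqref{eq:gap} on the rest of $K$.
\end{proof}

It follows from \eqref{eq:limit} that if $a\to0^+$ and the integers $k\ge0$ satisfy $k\psi(a^2)\to t\in[0,\infty)$, then
\begin{equation}\label{eq:doa}
	\Phi_\psi(a\xi)^k\longrightarrow e^{-t\Psi(\xi)},\qquad\xi\in\RR^d.
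\end{equation}
In other words, $aS^\psi_k$ converges in law to $X_t$.

\section{Functional limit theorem}
\begin{theorem}\label{thm:flt}
	If $n\psi(b_n^{-1})\to1$, then the processes $X^{(n)}_t=b_n^{-1/2}S^\psi_{[nt]}$ converge in law to $X$ in the
	Skorohod space $\mathbf D([0,\infty),\RR^d)$ with the $J_1$-topology.
\end{theorem}
\begin{proof}
	By Aldous' criterion \cite[Theorems 16.10 and 16.11]{kall}, two conditions suffice. The first is convergence of
	the finite dimensional distributions. It follows from \eqref{eq:doa} and the independence of increments.
	The second is that $X^{(n)}_{T_n+h_n}-X^{(n)}_{T_n}\to0$ in probability whenever the $T_n$ are uniformly bounded
	$X^{(n)}$-stopping times and $h_n\to0^+$. Now $[nT_n]$ is a stopping time for $S^\psi$, and
	$[nT_n+nh_n]-[nT_n]$ equals $k_n=[nh_n]$ or $k_n+1$. By the strong Markov property, for $\delta>0$,
	\[
		\PP\big(\norm{X^{(n)}_{T_n+h_n}-X^{(n)}_{T_n}}>\delta\big)
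		\le\sum_{k\in\{k_n,k_n+1\}}\PP\big(b_n^{-1/2}\norm{S^\psi_k}>\delta\big).
	\]
	The right-hand side tends to zero by \eqref{eq:doa} with $t=0$.
\end{proof}

\section{Asymptotics of transition functions}
In both regimes we rescale the inversion formula
\begin{equation}\label{eq:inv}
	p_\psi(x,n)=(2\pi)^{-d}\int_{\mathscr D}\Phi_\psi(\theta)^ne^{-i\sprod x\theta}\ud\theta.
\end{equation}

\subsection{The strong ratio limit theorem}
\begin{theorem}\label{thm:ratio}
	Suppose that $n\to\infty$, and that either $x=0$ or $n\psi(\norm x^{-2})\to\infty$. Then
	\[
		p_\psi(x,n)\sim D\,\big(\psi^{-1}(n^{-1})\big)^{d/2},\qquad
		D=\frac{(2\pi)^{-d/2}}{\sqrt{\det Q}}\,\frac{\Gamma(1+d/\alpha)}{\Gamma(1+d/2)}.
	\]
\end{theorem}
For $x\ne0$ the condition $n\psi(\norm x^{-2})\to\infty$ already forces $n\to\infty$, since $\norm x$ is bounded
away from zero.
\begin{proof}
	Define $a>0$ by $n\psi(a^2)=1$. For $x\neq0$, \eqref{eq:concave} gives
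	$n\psi(\norm x^{-2})\le\max\{1,\norm{ax}^{-2}\}$, so $ax\to0$ in either case. By \eqref{eq:inv},
	\[
		a^{-d}p_\psi(x,n)=(2\pi)^{-d}\int_{a^{-1}\mathscr D}\Phi_\psi(a\xi)^ne^{-i\sprod{ax}\xi}\ud\xi.
	\]
	The integrand has modulus at most $1$ and tends to $e^{-\Psi(\xi)}$ by \eqref{eq:doa}. Potter's bound
	\cite[Theorem 1.5.6]{bgt} states that $\psi(\lambda u)\ge c\lambda^{\beta/2}\psi(u)$ when $\lambda\ge1$ and
	$\lambda u$ stays in a fixed bounded interval. Hence, by \eqref{eq:gap}, for $\xi\in a^{-1}\mathscr D$ with
	$\abs\xi\ge1$,
	\[
		\abs{\Phi_\psi(a\xi)}^n\le\exp\big(-c_1\psi(a^2\abs\xi^2)/\psi(a^2)\big)\le\exp\big(-cc_1\abs\xi^\beta\big).
	\]
	By dominated convergence the limit is $(2\pi)^{-d}\int_{\RR^d}e^{-\Psi(\xi)}\ud\xi$. Polar coordinates in the
	variable $Q^{1/2}\xi$ show that it equals $D$.
\end{proof}

\subsection{Asymptotics of $p_\psi$ when $n\psi(\norm x^{-2})$ is small}\label{sec:main}
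\begin{theorem}\label{thm:main}
	Let $n\ge1$ and $x\in\ZZ^d\setminus\{0\}$. If $n\psi(\norm x^{-2})\to0$, then
	\begin{equation}\label{eq:main}
		p_\psi(x,n)\sim A\,n\norm x^{-d}\psi\big(\norm x^{-2}\big),\qquad
		A=\frac{\beta2^\beta}{\pi^{d/2}\sqrt{\det Q}}\,\frac{\Gamma(d/2+\beta)}{\Gamma(1-\beta)}.
	\end{equation}
	In particular, if $S$ has period $r$, then in the same limit
	\begin{equation}\label{eq:averaged}
		\big(\delta_0+p+\dots+p^{(r-1)}\big)*p_\psi(x,n)\sim rA\,n\norm x^{-d}\psi\big(\norm x^{-2}\big).
	\end{equation}
\end{theorem}

We need one estimate. Write $\partial_v$ for the derivative in the direction $v$.

\begin{lemma}\label{lem:cauchy}
	For each $m\ge1$ there is $C$ such that, for all $n\ge1$, $\theta\in K\setminus\{0\}$ and $v\in\RR^d$ with
	$\abs v=1$,
	\[
		\big|\partial_v^m\big(\Phi_\psi^n\big)(\theta)\big|\le Cn\,\psi\big(\abs\theta^2\big)\abs\theta^{-m}.
	\]
\end{lemma}
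\begin{proof}
	The function $\Phi$ is entire and its gradient vanishes at $0$. So there is $C_0\ge1$, independent of $\theta$
	and $v$, such that $\abs{\Phi(\theta+zv)-\Phi(\theta)}\le C_0\abs z\abs\theta$ for all $z\in\CC$ with
	$\abs z\le\abs\theta$. Put $\delta=c_0c_1/C_0$. On the disc $\abs z\le\delta\abs\theta$ we then have, using
	\eqref{eq:re},
	\[
		\abs{\Phi(\theta+zv)-\Phi(\theta)}\le c_0c_1\abs\theta^2,\qquad
		\Re\big(1-\Phi(\theta+zv)\big)\ge c_0\abs\theta^2.
	\]
	Thus \eqref{eq:char} defines $\Phi_\psi(\theta+zv)$ as a holomorphic function of $z$ near this disc, and
	\eqref{eq:lip} with $u=c_0\abs\theta^2$ gives
	\[
		\abs{\Phi_\psi(\theta+zv)-\Phi_\psi(\theta)}\le c_1\psi\big(\abs\theta^2\big).
	\]
	By \eqref{eq:gap} it follows that $\abs{\Phi_\psi(\theta+zv)}\le1$. Hence \eqref{eq:power} applies, and on the
	whole disc
	\[
		\abs{\Phi_\psi(\theta+zv)^n-\Phi_\psi(\theta)^n}\le n\psi\big(\abs\theta^2\big).
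	\]
	Cauchy's inequality at $z=0$ proves the lemma with $C=m!\,\delta^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Fix $m=d+3$. For $v\in\RR^d$ with $\abs v=1$ put
	\[
		e_v(\xi)=e^{-i\sprod{Qv}\xi},\qquad\Delta_vg(\xi)=\tfrac12\big(g(\xi)-g(\xi+\pi v)\big).
	\]
	Since $e_v(\xi+\pi v)=-e_v(\xi)$, a translation of the variable shows that
	\begin{equation}\label{eq:shift}
		\int ge_v=\int(\Delta_vg)e_v=\dots=\int(\Delta_v^mg)e_v.
	\end{equation}
	This holds over $\RR^d$ if $g$ is integrable, and over a period cube if $g$ is continuous and $g$ and $e_v$ are
	periodic with respect to the same lattice. Also, if $g$ is smooth along the segment from $\xi$ to $\xi+m\pi v$, then
	\begin{equation}\label{eq:diff}
		\Delta_v^mg(\xi)=\big(-\tfrac12\big)^m\int_{[0,\pi]^m}\partial_v^mg\big(\xi+(s_1+\dots+s_m)v\big)\ud s.
	\end{equation}

	Take a sequence of pairs $(x,n)$ along which $n\psi(\norm x^{-2})\to0$, and set
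	\[
		R=\norm x,\qquad\epsilon=n\psi(R^{-2}),\qquad v=R^{-1}Q^{-1}x,\qquad
		G(\xi)=\frac{\Phi_\psi(\xi/R)^n-1}{\epsilon}.
	\]
	Then $R\to\infty$ and $\abs v=1$. It suffices to prove \eqref{eq:main} along a subsequence, so we may assume that
	$v$ converges to a vector $w$ with $\abs w=1$. Because $x\ne0$, we may replace $\Phi_\psi^n$ by $\Phi_\psi^n-1$ in
	\eqref{eq:inv}. Both $G$ and $e_v$ are $2\pi R\ZZ^d$-periodic, so the substitution $\theta=\xi/R$ and
	\eqref{eq:shift} give
	\begin{equation}\label{eq:key}
		\frac{R^dp_\psi(x,n)}{\epsilon}=(2\pi)^{-d}\int_{R\mathscr D}\Delta_v^mG(\xi)\,e_v(\xi)\ud\xi.
	\end{equation}

	By \eqref{eq:limit} and \eqref{eq:power}, $G\to-\Psi$ locally uniformly. The integrand in \eqref{eq:key} therefore
	tends locally uniformly to $-(\Delta_w^m\Psi)e_w$, and a majorant is needed only for $\abs\xi\ge2m\pi$. For such
	$\xi\in R\mathscr D$ and all large $R$, every point $\eta$ of the segment from $\xi$ to $\xi+m\pi v$ lies in $RK$
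	and satisfies $\abs\eta\ge\abs\xi/2\ge1$. By Lemma \ref{lem:cauchy} and \eqref{eq:concave},
	\[
		\abs{\partial_v^mG(\eta)}\le C\,\frac{\psi(\abs\eta^2R^{-2})}{\psi(R^{-2})}\,\abs\eta^{-m}
		\le C\abs\eta^{2-m}=C\abs\eta^{-d-1}.
	\]
	So \eqref{eq:diff} bounds the integrand by a constant times $\abs\xi^{-d-1}$. By dominated convergence,
	\eqref{eq:key} tends to
	\[
		L=-(2\pi)^{-d}\int_{\RR^d}\Delta_w^m\Psi(\xi)\,e_w(\xi)\ud\xi.
	\]

	It remains to compute $L$. Let $\gamma_u(\xi)=e^{-u\abs\xi^2/2}$. Since $\Delta_w$ annihilates constants,
	\eqref{eq:levy} gives $-\Delta_w^m\Psi=\int_0^\infty\Delta_w^m\gamma_u\,\Pi({\rm d}u)$. By the definition of
	$\Delta_w$, by \eqref{eq:diff} and by scaling,
	\[
		\norm{\Delta_w^m\gamma_u}_{L^1}
		\le C\min\big\{\norm{\gamma_u}_{L^1},\norm{\partial_w^m\gamma_u}_{L^1}\big\}
		\le C'\min\big\{u^{-d/2},u^{3/2}\big\},
	\]
	which is $\Pi$-integrable. Fubini's theorem and \eqref{eq:shift} now yield
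	\[
		L=\int_0^\infty\Big((2\pi)^{-d}\int_{\RR^d}\gamma_ue_w\Big)\Pi({\rm d}u)
		=\frac1{\sqrt{\det Q}}\int_0^\infty(2\pi u)^{-d/2}e^{-1/(2u)}\,\Pi({\rm d}u)=A,
	\]
	where the last step is the substitution $s=1/(2u)$. This proves \eqref{eq:main}.

	Finally, for each fixed $y\in\ZZ^d$ we have $\norm{x-y}\sim\norm x$, so $p_\psi(x-y,n)\sim p_\psi(x,n)$ by
	\eqref{eq:main} and \eqref{eq:concave}. The measure $\delta_0+p+\dots+p^{(r-1)}$ has finite support and mass $r$,
	and \eqref{eq:averaged} follows.
\end{proof}

Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are the case $Q=d^{-1}I$, $\psi(\lambda)=\lambda^{\alpha/2}$ of
Theorems \ref{thm:flt}, \ref{thm:main}, \ref{thm:ratio} and \ref{thm:tail}.

\begin{remark}\label{rem:const}
	The constant printed in Theorem 5.3 of the arXiv version of \cite{bct} equals $2A$. This is a misprint: the
	asymptotics of $J_2-J_1$ computed in the proof there give $A$, and the statement for the simple random walk in
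	the introduction of \cite{bct} agrees with \eqref{eq:averaged}. As a check, take the simple random walk with
	$d=\alpha=1$. Then $\Phi_\psi(\theta)=1-\sqrt2\,\abs{\sin(\theta/2)}$, so
	\[
		p_\psi(x,1)=\frac{2\sqrt2}{\pi(4x^2-1)},\qquad x\ne0,
	\]
	in accordance with $A=1/(\sqrt2\,\pi)$. Similarly, the constant printed in \cite[Theorem 5.1]{bct} is $(2\pi)^dD$,
	because the factor $(2\pi)^{-d}$ of \eqref{eq:inv} is left out there.
\end{remark}

\end{document}
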